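\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\PT}[1]{\mathbf P_{\!#1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ind}{\mathbf 1}

\title{Orlicz-Sobolev criteria for the decay to equilibrium\\
of Markov semi-groups in Orlicz norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary Young function $\Phi$, we determine the probability measures
whose diffusion semi-groups contract centred functions exponentially fast in the
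Luxemburg norm of $\Phi$, uniformly over all powers of the measure. Either there
are none, or they are the measures satisfying the Orlicz-Sobolev inequality for
an explicit Young function $\Phi^\sharp$. For a single measure we give a
necessary and sufficient condition under the $\Delta_2$-condition, and we show
that for general $\Phi$ the decay is not stable under bounded perturbations.
\end{abstract}

\section{Introduction}

Let $d\mu=e^{-V}dy$ be a probability measure on $\R^d$ and let $(\PT t)_{t\ge0}$
be the semi-group generated by $\mathbf L=\Delta-\nabla V\cdot\nabla$.
Exponential convergence to equilibrium in $\mathbb L_2(\mu)$ is described
exactly by the Poincar\'e inequality
\[
\lambda_2\var_\mu(f)\le\int|\nabla f|^2d\mu ,
\]
where $\lambda_2=\lambda_2(\mu)$ is the spectral gap. We look for the inequality
that plays this role for the Luxemburg norm
$\|f\|_\Phi=\inf\{k>0:\int\Phi(f/k)d\mu\le1\}$ of a Young function $\Phi$.
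Denote by $\lambda_\Phi(\mu)$ the largest $c\ge0$ such that
\begin{equation}\label{eq:decay}
\|\PT tf\|_\Phi\le e^{-ct}\|f\|_\Phi
\qquad\text{for all }t\ge0\text{ and all }f\in\mathbb L_\Phi(\mu)
\text{ with }\mu(f)=0 .
\end{equation}

Roberto and Zegarli\'nski \cite{RZ} related \eqref{eq:decay} to the
Orlicz-Sobolev inequality
\begin{equation}\tag{\textbf{O-S}}\label{OS}
\|(f-\mu(f))^2\|_\Psi\le C_\Psi\int|\nabla f|^2d\mu .
\end{equation}
Their main result on ergodicity \cite[Theorem 11 and Corollary 14]{RZ} deduces
\eqref{eq:decay} from \eqref{OS} when
\begin{equation}\label{eq:RZ}
\Phi(x)=\Psi(x^2),\qquad x\Phi'(x)\le K\Phi(x),\qquad \inf\Phi''>0 .
\end{equation}
The proof goes through the differential form of \eqref{eq:decay}, whose energy
carries a weight depending on $f$.

For $\Phi(x)=|x|^p$, the Poincar\'e inequality is now known to be enough. This
is due to Cattiaux, Guillin and Roberto \cite{CGR} for $p\ge2$, and to Heilman,
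Mossel and Oleszkiewicz \cite{HMO} for all $1<p<\infty$, with a rate of the
right order in $p$. Beyond powers, the closest work is that of Cattiaux and
Guillin \cite[Section 3]{CG}. They consider $\int\Phi(\PT th)d\mu$ for
probability densities $h$ and smooth $\Phi$ growing between $x\log x$ and $x^2$.
Under regularity assumptions they characterise its exponential decay by
measure-capacity and $F$-Sobolev inequalities, built from the ratio $\Phi/H^2$,
where
\[
H(x)=\int_0^x\sqrt{\Phi''(s)}\,ds .
\]
The function $H$ is central here too. Hypercontractivity along families of
Orlicz spaces is studied in \cite{BCR,RZ2}.

\medskip

In Section 2 we solve the dimension free problem for every Young function, with
no assumption of smoothness, doubling or regular growth. Put
\begin{equation}\label{eq:T}
\omega(x)=\frac{x\Phi'(x)}{H(x)^2},\qquad
T(r)=\inf_{\Phi(x)\ge4}\frac{1+r\log\Phi(x)}{\omega(x)} .
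\end{equation}
Our main result, Theorem \ref{th:main}, states that
$\inf_n\lambda_\Phi(\mu^n)>0$ if and only if $H(\Phi^{-1}(1))>0$,
$\omega=O(\log\Phi)$ at infinity, and $\mu$ satisfies \eqref{OS} for
\[
\Psi(s)=\frac{|s|}{T\bigl(1/\log(1+|s|)\bigr)} .
\]
It also bounds the best rate from both sides. The relevant inequality thus
always lies between the Poincar\'e and logarithmic Sobolev inequalities, and it
becomes stronger as $\mathbb L_\Phi$ approaches either $\mathbb L_1$ or
$\mathbb L_\infty$. As an application we find all the Young functions for which
the sub-Gaussian measures $d\mu_\alpha=Z_\alpha^{-1}e^{-|y|^\alpha}dy$ satisfy
\eqref{eq:decay}.

In Section 3 we identify the Young functions for which the Poincar\'e inequality
suffices. They include all those of \eqref{eq:RZ}. In that case neither
\eqref{OS} nor the lower bound on $\Phi''$ is needed, and
$\lambda_2/K^2\le\lambda_\Phi\le\lambda_2$.

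Section 4 concerns a single measure. We give a series condition which is
sufficient for every $\Phi$, and necessary under the $\Delta_2$-condition. For
Young functions of regular growth, the criterion of Section 2 is necessary even
for one factor. For instance, \eqref{eq:decay} is equivalent to the logarithmic
Sobolev inequality both for $\Phi(x)=|x|\log(1+|x|)$ and for
$\Phi(x)=e^{x^2}-1$. One could hope for a criterion of this kind covering every
single measure and every $\Phi$. We show that none exists, since a bounded
perturbation of $V$ may destroy \eqref{eq:decay}.

The Appendix contains the facts on Luxemburg norms of non-smooth Young functions
that are used throughout. Bounds with a prefactor larger than one in
\eqref{eq:decay} are not considered in this paper.

\section{A criterion for dimension free decay to equilibrium}

We assume that $V$ is locally Lipschitz and write $\E(f)=\int|\nabla f|^2d\mu$.
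The domain $\D$ of this form consists of the $f\in W^{1,2}_{\rm loc}$ with
$f,|\nabla f|\in\mathbb L_2(\mu)$. Smooth compactly supported functions are
dense in it. The same notation is used for the powers $\mu^n$. The symbol
$\lesssim$ denotes an inequality up to a universal constant, and
$\cl(s)=\max(-1,\min(s,1))$.

For $\mu(A)\le\frac12$ let
\[
\capa(A)=\inf\bigl\{\E(u):\ u\in\D,\ \ind_A\le u\le1\text{ a.e.},\
\mu(u=0)\ge\tfrac12\bigr\}.
\]
In \cite{BCR,RZ} the infimum is over locally Lipschitz functions. The
measure-capacity inequalities quoted below are the same for both definitions:
approximate $u$ in $\D$ by smooth $u_k$, whose medians $m_k$ tend to $0$, and
use $\min(1,(u_k-m_k)_+/(1-\delta))$ with $\delta\to0$. If $g\in\D$ is
non-negative and $\mu(g>0)\le\frac12$, truncating $g$ between $2^k$ and
$2^{k+1}$ gives Maz'ya's inequality \cite{Maz},
\begin{equation}\label{eq:mazya}
\sum_{k\in\mathbb Z}4^k\capa(g\ge2^{k+1})\le\E(g).
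\end{equation}

A Young function is an even convex $\Phi:\R\to[0,\infty)$ with $\Phi(0)=0$ and
$\Phi\not\equiv0$. We write $\Phi'$ for the odd extension of its right
derivative on $(0,\infty)$, and $\Phi''$ for the almost everywhere derivative of
$\Phi'$. Thus $H$ is odd, continuous and non-decreasing, and it ignores the
singular part of $d\Phi'$. Set
\[
G(x)=x\Phi'(x),\qquad x_1=\Phi^{-1}(1),\qquad x_4=\Phi^{-1}(4).
\]
We have $G\ge\Phi$ and $G\ge H^2$, so $\omega=G/H^2\in[1,\infty]$ on
$[x_4,\infty)$. We call $\Phi$ \emph{admissible} if
\[
H(x_1)>0\qquad\text{and}\qquad
\omega(x)=O(\log\Phi(x))\quad(x\to\infty).
\]
When $H(x_1)>0$, the second condition means that the function $T$ of
\eqref{eq:T} is positive on $(0,\infty)$; if it fails, $T\equiv0$. Clearly $T$
is non-decreasing and $T(r)/r$ is non-increasing. For $s>0$ put
\[
\theta(s)=\frac1{T(1/\log(1+s))}
=\sup_{x\ge x_4}\frac{\omega(x)\log(1+s)}{\log(1+s)+\log\Phi(x)} .
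\]
Then $\theta$ is non-decreasing, $\theta(s)/\log(1+s)$ and $\theta(s)/s$ are
non-increasing, and
\begin{equation}\label{eq:omth}
\omega(x)\le2\theta(\Phi(x))\qquad(x\ge x_4).
\end{equation}
For admissible $\Phi$ define
\[
\Phi^\sharp(s)=|s|\,\theta(|s|)/\theta(1),\qquad\Phi^\sharp(0)=0 .
\]
This is a Young function. Indeed, with $\ell=\log(1+s)$ and $L>0$, the second
derivative of $s\ell/(\ell+L)$ has the sign of $(2+s)(\ell+L)-2s$, which is
positive.

\begin{theorem}\label{th:main}
Let $\Phi$ be a Young function and
$\lambda_\Phi^\infty(\mu)=\inf_{n\ge1}\lambda_\Phi(\mu^n)$. If $\Phi$ is not
admissible, then $\lambda^\infty_\Phi(\mu)=0$ for every $\mu$. If $\Phi$ is
admissible, the following are equivalent.

\noindent$(i)$ $\lambda^\infty_\Phi(\mu)>0$.

\noindent$(ii)$ $\mu$ satisfies \eqref{OS} with $\Psi=\Phi^\sharp$.

\noindent$(iii)$ There is a constant $C_T$ such that every smooth $f$ satisfies
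the Beckner-type inequality
\begin{equation}\label{eq:beckner}
\sup_{1<p<2}\frac{\int f^2d\mu-(\int|f|^pd\mu)^{2/p}}{T(2-p)}\le C_T\,\E(f).
\end{equation}

\noindent$(iv)$ The quantity
$\displaystyle B(\mu)=\sup_{0<\mu(A)\le1/2}
\frac{\mu(A)\,\theta(1/\mu(A))}{\capa(A)}$ is finite.

\noindent Moreover,
\begin{equation}\label{eq:main}
\frac{c_\Phi}{B(\mu)}\le\lambda^\infty_\Phi(\mu)\le\frac C{B(\mu)},
\end{equation}
where $C$ is universal and $c_\Phi>0$ depends only on the restriction of $\Phi$
to $[0,x_4]$.
\end{theorem}

\begin{remark}
The constant $c_\Phi$ cannot be universal, since $B(\mu)$ may be finite while
$H(x_1)=0$.

Young functions taking the value $+\infty$, which are allowed in \cite{RZ},
never give dimension free decay. Their norms are equivalent to
$\|\cdot\|_\infty$, uniformly in the measure. Take independent copies $U_i$ of
$U(y,y')=u(y)-u(y')$, with $u$ bounded and non-constant. The function
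$f_n=\cl(U_1+\dots+U_n)$ is centred. For each $t$ there is $\delta>0$ such that
$\PT tU>\delta$ on a set of positive measure. Starting every factor in this set,
Chebyshev's inequality gives $\|\PT tf_n\|_\infty\to1$.
\end{remark}

We shall use the following known criteria.

\begin{theorem}[\cite{RZ,BCR,LO}]\label{th:known}
$(i)$ For a Young function $\Psi$, the best constant in \eqref{OS} satisfies
$\frac18B_\Psi\le C_\Psi\le16B_\Psi$, where
$B_\Psi=\sup_{0<\mu(A)\le1/2}\|\ind_A\|_\Psi/\capa(A)$.

\noindent$(ii)$ Let $T$ be positive and non-decreasing on $(0,1]$, with $T(r)/r$
non-increasing. Define $\theta$ and $B(\mu)$ from $T$ as above. The best
constant in \eqref{eq:beckner} satisfies $\frac16B(\mu)\le C_T\le20B(\mu)$, and
it is the same for $\mu$ and for $\mu^n$.
\end{theorem}

Part $(i)$ is \cite[Theorem 1]{RZ}, where one may take $k=1$ by Jensen's
inequality. The bounds in $(ii)$ come from \cite{BCR}, in the form of
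\cite[Theorem 4]{RZ}, and the tensorisation comes from \cite{LO}.

Call $\int\Phi(f)d\mu$ the \emph{mass} of $f$, and say that $f$ is
\emph{normalised} if it is bounded, centred and of mass $1$. Formally,
differentiating the norm as in \cite{RZ} shows that $\lambda_\Phi$ is the
infimum of $\E(H(f))/\int G(f)d\mu$ over normalised $f$. The next proposition,
proved in the Appendix, makes this usable for every $\Phi$. The function $\psi$
in it is a Lipschitz substitute for $H^{-1}$.

\begin{proposition}\label{prop:tools}
$(i)$ If $\lambda\int G(f)d\mu\le\E(H(f))$ for all normalised $f$ with
$H(f)\in\D$, then $\lambda_\Phi\ge\lambda$.

\noindent$(ii)$ Let $\varepsilon>0$ and
$H_\varepsilon(x)=H(x)+\varepsilon(x+\Phi'(x))$. There are odd, non-decreasing
Lipschitz functions $\psi,\chi$, with $\chi(s)\in\partial\Phi(\psi(s))$, having
the following properties. For $x>0$, the number $H_\varepsilon(x)$ is the
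largest $s$ with $\psi(s)=x$, and $\chi(H_\varepsilon(x))=\Phi'(x)$. If $g\in\D$
is bounded and $\psi(g)$ is normalised, then
\begin{equation}\label{eq:test}
\lambda_\Phi\int\psi(g)\chi(g)\,d\mu\le\E(g).
\end{equation}

\noindent$(iii)$ For bounded $g\in\D$ and $\tau\ge0$, there is a unique centred
function of the form $f_\tau=\psi(\tau g-c)$, $c\in\R$. Its mass is continuous
in $\tau$ and vanishes at $\tau=0$. If $f_\tau$ has mass at least $1$, then
$\lambda_\Phi\le\tau^2\E(g)$.

\noindent$(iv)$ One always has $\lambda_\Phi\le\lambda_2$. If $H(x_1)=0$, then
$\lambda_\Phi=0$.
\end{proposition}

Finally, a \emph{plateau function} is a function $u\in\D$ with $0\le u\le1$
whose \emph{size} $b=\mu(u>0)$ satisfies $0<b\le\frac12$ and
$\mu(u=1)\ge b/16$. The following lemma is a variant of the truncation arguments
of \cite{BCLS,BCR}.

\begin{lemma}\label{lem:plateau}
$(i)$ Let $g\in\D$ be bounded and non-negative, with $0<\mu(g>0)\le\frac12$.
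There is a plateau function $u$ of size $b\le\mu(g>0)$ with
$\E(u)\le24\,b\,\E(g)/\mu(g^2)$.

\noindent$(ii)$ If $b\,\theta(1/b)\le B'\E(u)$ for every plateau function $u$,
where $b$ is its size, then $B(\mu)\le8B'$.
\end{lemma}

\begin{proof}
$(i)$ Let $R=\E(g)/\mu(g^2)$, $u_j=\min(1,(2^{-j}g-1)_+)$, $a_j=\mu(g>2^j)$ and
$S=\sum_{j\in\mathbb Z}4^ja_j$. Then $\sum4^j\E(u_j)=\E(g)\le3RS$, so
\[
\sum_j4^j\Bigl(a_j+\frac{\E(u_j)}{3R}\Bigr)\le2S=8\sum_j4^ja_{j+1}.
\]
Hence $a_j+\E(u_j)/(3R)\le8a_{j+1}$ for some $j$ with $a_j>0$. Take $u=u_j$.

$(ii)$ Let $v$ be a competitor for $\capa(A)$, where $a=\mu(A)>0$, and put
$a_k=\mu(v\ge2^{-k})$. Let $k\ge0$ be the first index with $a_{k+1}\le16a_k$.
Then $u=\min(1,(2^{k+1}v-1)_+)$ is a plateau function of size $b\ge16^ka$, and
$\E(u)\le4^{k+1}\E(v)$. Since
\[
\frac{\theta(1/a)}{\theta(1/b)}\le\frac{\log(1+1/a)}{\log(1+1/b)}
\le1+\log\frac ba\le2\sqrt{b/a},
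\]
we get $a\,\theta(1/a)\le2\cdot4^{-k}b\,\theta(1/b)\le8B'\E(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:tools}$(iv)$ we may assume that $H(x_1)>0$.

\medskip\noindent\emph{Step 1: the upper bound.}
Fix $x\ge x_4$ and a plateau function $u_0$ for $\mu$, of size $b$. We build, on
a power of $\mu$, a normalised function which equals $\pm x$ on a fixed
proportion of its support. Reaching the level $x$ exactly is what makes
regularity of $\Phi$ unnecessary.

We first shrink the support by a tensor product. Let
\[
R=\frac{\E(u_0)}{\mu(u_0^2)}\le\frac{16\,\E(u_0)}b,\qquad
k=\Bigl\lceil\frac{\log(4\Phi(x))}{\log(1/b)}\Bigr\rceil
\le4\Bigl(1+\frac{\log\Phi(x)}{\log(1+1/b)}\Bigr).
\]
The function $u_0^{\otimes k}$ has Rayleigh quotient $kR$ and is positive on a
set of measure $b^k$. Lemma \ref{lem:plateau}$(i)$ gives a plateau function $u$
for $\mu^k$, of size $a\le1/(4\Phi(x))$, with $\E(u)\le24kRa$. Under $\mu^{2k}$
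the variable $U(y,y')=u(y)-u(y')$ is symmetric, and
\[
\mathbb P(U\ne0)\le2a,\qquad\mathbb P(|U|=1)\ge a/16,\qquad\E(U)=2\E(u).
\]

We now enlarge the support continuously. Let $N=\lceil16/a\rceil$ and let
$U_1,\dots,U_{N+1}$ be copies of $U$ on disjoint blocks of coordinates. For
$0\le\tau\le N$ put
\[
W_\tau=\cl\bigl(U_1+\dots+U_{\lfloor\tau\rfloor}
+(\tau-\lfloor\tau\rfloor)U_{\lfloor\tau\rfloor+1}\bigr).
\]
L\'evy's inequality
$\mathbb P(\max|X_i|\ge1)\le2\mathbb P(|\sum X_i|\ge1)$ for independent
symmetric variables \cite[Proposition 2.3]{LT} yields
\begin{equation}\label{eq:levy}
\mathbb P(|W_\tau|=1)\ge\tfrac12\bigl(1-e^{-\lfloor\tau\rfloor a/16}\bigr).
\end{equation}
Set $g_\tau=H_\varepsilon(x)W_\tau$. By symmetry $\psi(g_\tau)$ is centred. Its
mass is continuous in $\tau$, vanishes at $0$, and is at least
$\frac12(1-e^{-1})\Phi(x)>1$ at $N$. Choose $\tau$ for which the mass is $1$.
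Then $1\le2a\lceil\tau\rceil\Phi(x)\le\lceil\tau\rceil/2$, so $\tau>1$. As
$\tau a\le32$, \eqref{eq:levy} gives $\mathbb P(|W_\tau|=1)\gtrsim\tau a$, while
$\E(W_\tau)\lesssim\tau kRa$.

On $\{|W_\tau|=1\}$ we have $\psi(g_\tau)\chi(g_\tau)=G(x)$. Therefore
\eqref{eq:test} gives
$\lambda_\Phi^\infty G(x)\lesssim H_\varepsilon(x)^2kR$. Letting
$\varepsilon\to0$,
\[
\lambda^\infty_\Phi\,\omega(x)\lesssim
\Bigl(1+\frac{\log\Phi(x)}{\log(1+1/b)}\Bigr)\frac{\E(u_0)}b .
\]
Optimising over $x$ gives
$\lambda^\infty_\Phi\lesssim T(1/\log(1+1/b))\,\E(u_0)/b$. If $\Phi$ is not
admissible, the right-hand side is $0$. Otherwise Lemma
\ref{lem:plateau}$(ii)$ gives the upper bound in \eqref{eq:main}.

\medskip\noindent\emph{Step 2: a weighted inequality.}
From now on $\Phi$ is admissible. Assume $B(\mu)<\infty$ and let $\nu=\mu^n$. By
Theorem \ref{th:known}$(ii)$, $B(\nu)\le120B(\mu)$. Let $f$ be normalised for
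$\nu$, with $H(f)\in\D$, and let $m$ be a median of $f$. Replacing $f$ by $-f$
if needed, we assume $m\ge0$. Since $\Phi(m)\le2$, we have $m\le x_4$. Put
\[
h=H(m),\qquad w(x)=2\theta\bigl(\max(4,\Phi(x))\bigr),\qquad
Q=\int(H(f)-h)^2w(f)\,d\nu .
\]
If $0<a=\nu(A)\le\frac12$, the monotonicity of $\theta(s)$ and of $\theta(s)/s$
gives $w(f)\le2\theta(1/a)(2+a\Phi(f))$. Hence
\[
\int_Aw(f)\,d\nu\le6a\,\theta(1/a)\le6B(\nu)\capa(A).
\]
Apply this to the level sets of $g=(H(f)-h)_\pm$. Using
$g^2\le12\sum_k4^k\ind_{g\ge2^{k+1}}$ and \eqref{eq:mazya}, we obtain
\begin{equation}\label{eq:Q}
Q\le72B(\nu)\,\E(H(f)).
\end{equation}

\medskip\noindent\emph{Step 3: the lower bound.}
By \eqref{eq:Q} and Proposition \ref{prop:tools}$(i)$, it is enough to bound
$\int G(f)d\nu$ by a multiple of $Q$. Fix $x_*\in(0,x_1)$ with $H(x_*)>0$ and
let $\delta=H(x_*)^2/H(x_4)^2$. By \eqref{eq:omth}, and because $w$ is constant
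on $[0,x_4]$,
\begin{equation}\label{eq:wG}
H^2w\ge G\ \text{ on }[x_4,\infty),\qquad
H^2w\ge\delta G\ \text{ on }[x_*,\infty).
\end{equation}

Suppose first that $h\le H(x_*)/2$. Let $I=\int_{|f|\ge x_*}G(f)d\nu$. On this
set $|H(f)-h|\ge|H(f)|/2$, so $I\le4Q/\delta$. Also $I\ge1-\Phi(x_*)$, as
$G\ge\Phi$ and $f$ has mass $1$. Thus
\[
\int G(f)d\nu\le G(x_*)+I\le
\frac4\delta\Bigl(1+\frac{G(x_*)}{1-\Phi(x_*)}\Bigr)Q .
\]

Suppose now that $h>H(x_*)/2$. Then
$m\ge m_*:=\min\{x:H(x)=H(x_*)/2\}>0$. Since $f$ is centred,
$\int f_-d\nu=\int f_+d\nu\ge m_*/2$. Let
\[
Z=\{z\ge x_4:H(z)\le2H(x_4)\},\qquad M=\sup_{z\in Z}\frac{G(z)}{\Phi(z)} .
\]
We claim that
\begin{equation}\label{eq:claim}
(H(x)+h)^2w(x)\ge\frac\delta{16}\,\frac x{x_1}\,\frac{G(z)}{\Phi(z)}
\qquad(x\ge0,\ z\in Z).
\end{equation}
If $x\ge z$, the left-hand side is at least $G(x)\ge x\Phi'(z)$, and it remains
to use $\Phi(z)\ge z/x_1$. If $x<z$, then $h^2\ge\delta H(z)^2/16$ and
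\[
w(x)\ge\frac{\max(4,\Phi(x))}{\Phi(z)}\,w(z)
\ge\frac x{x_1}\,\frac{\omega(z)}{\Phi(z)} .
\]
This proves \eqref{eq:claim}. Integrating it with $x=-f$ over $\{f<0\}$ gives
$M\le32x_1Q/(\delta m_*)$.

Now $G\le G(x_4)\le4M$ on $[0,x_4]$, and $G\le M\Phi$ on $Z$. Where $|f|$ lies
beyond $Z$ we have $|H(f)|\ge2h$, and so $G(f)\le4(H(f)-h)^2w(f)$ by
\eqref{eq:wG}. Altogether
\[
\int G(f)d\nu\le5M+4Q\le\Bigl(4+\frac{160x_1}{\delta m_*}\Bigr)Q .
\]
In both cases the constant depends only on the restriction of $\Phi$ to
$[0,x_4]$. This proves \eqref{eq:main}, and with it
$(i)\Leftrightarrow(iv)$.

\medskip\noindent\emph{Step 4: the other equivalences.}
Theorem \ref{th:known}$(ii)$ gives $(iii)\Leftrightarrow(iv)$. Let
$0<a=\mu(A)\le\frac12$ and let $s>0$ solve $\Phi^\sharp(s)=1/a$. Then $s\ge1$
and $s\le1/a\le s^2$, so $\theta(s)\le\theta(1/a)\le2\theta(s)$. Since
$\|\ind_A\|_{\Phi^\sharp}=1/s=a\theta(s)/\theta(1)$, it follows that
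\[
\theta(1)B_{\Phi^\sharp}\le B(\mu)\le2\theta(1)B_{\Phi^\sharp}.
\]
Theorem \ref{th:known}$(i)$ now gives $(ii)\Leftrightarrow(iv)$.
\end{proof}

\subsection*{Example: the sub-Gaussian measures}

\begin{corollary}\label{cor:alpha}
Let $\alpha\in[1,2]$ and $\beta=2(1-\frac1\alpha)$. For any Young function
$\Phi$, the following are equivalent.

\noindent$(i)$ $\lambda_\Phi(\mu_\alpha)>0$.

\noindent$(ii)$ $\inf_n\lambda_\Phi(\mu_\alpha^n)>0$.

\noindent$(iii)$ $H(x_1)>0$ and
$\omega(x)=O\bigl((\log\Phi(x))^\beta\bigr)$ as $x\to\infty$.
\end{corollary}

\begin{proof}
Under $(iii)$ we have $T(r)\ge cr^\beta$, because $1+rL\ge(rL)^\beta$. By
\cite{LO}, $\mu_\alpha$ satisfies \eqref{eq:beckner} with $r^\beta$ in place of
$T(r)$. So Theorem \ref{th:main} gives $(ii)$, which contains $(i)$.

Assume $(i)$. Then $H(x_1)>0$ by Proposition \ref{prop:tools}$(iv)$. For
$r\ge0$ let
\[
W_r(y)=\mathrm{sign}(y)\min\bigl(1,(|y|^\alpha-r)_+\bigr),\qquad
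q(r)=\mu_\alpha(|y|^\alpha>r).
\]
The tail $q(r)$ is comparable to $(1+r)^{1/\alpha-1}e^{-r}$. Hence
$\mu_\alpha(|W_r|=1)\gtrsim q(r)$, while $\E(W_r)\le4(1+r)^\beta q(r)$. For
large $x$, continuity provides an $r$ such that $\psi(H_\varepsilon(x)W_r)$ is
normalised. Then $\Phi(x)q(r)\ge1$, so $1+r\lesssim\log\Phi(x)$. Applying
\eqref{eq:test} and letting $\varepsilon\to0$ gives
$\lambda_\Phi\,\omega(x)\lesssim(\log\Phi(x))^\beta$.
\end{proof}

\section{Poincar\'e inequality and decay to equilibrium}

We now determine when a spectral gap is enough, and give explicit rates that
cover the setting of \cite{RZ}.

\begin{theorem}\label{th:poincare}
Let $\Phi$ be a Young function.

\noindent$(i)$ One has $\lambda_\Phi(\mu)>0$ for every $\mu$ with
$\lambda_2(\mu)>0$ if and only if $H(x_1)>0$ and $\omega$ is bounded at
infinity.

\noindent$(ii)$ If $G\le\kappa H^2$ on $\R$, then
$\lambda_2/(4\kappa)\le\lambda_\Phi\le\lambda_2$.

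\noindent$(iii)$ If $\Phi(x)=\Psi(x^2)$ for a Young function $\Psi$, and
$x\Phi'(x)\le K\Phi(x)$ for all $x$, then
$\lambda_2/K^2\le\lambda_\Phi\le\lambda_2$.
\end{theorem}

\begin{remark}
Since \eqref{OS} implies the Poincar\'e inequality, $(iii)$ recovers the
exponential decay of \cite[Corollary 14]{RZ} under weaker hypotheses. For
$\Phi(x)=x^2\log^\beta(1+x^2)$, $\beta\in[0,1]$, the bound of
\cite[Proposition 15]{RZ} shows no decrease before a fixed time. Here $K=4$, so
\eqref{eq:decay} holds at all times with $c=\lambda_2/16$. For $\Phi(x)=|x|^p$,
$(ii)$ gives the rate $(p-1)\lambda_2/p^2$. This has the same order as the rate
of \cite{HMO}, whose constant is better and whose scheme of proof we follow.
\end{remark}

\begin{proof}
$(i)$ Under the stated conditions $\inf T>0$. The numerator in
\eqref{eq:beckner} is at most $\var_\mu(f)$, so Theorem \ref{th:main} applies.
The converse is Corollary \ref{cor:alpha} with $\alpha=1$.

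$(ii)$ Combine Lemma \ref{lem:centre} below, the Poincar\'e inequality for
$H(f)$, and parts $(i)$ and $(iv)$ of Proposition \ref{prop:tools}.

$(iii)$ The function $\Phi'(x)/x=2\Psi'(x^2)$ is non-decreasing on
$(0,\infty)$, and the doubling condition forces $\Phi>0$ there. Hence
$\Phi''\ge\Phi'/x\ge\Phi'^2/(K\Phi)$ almost everywhere. It follows that
$H^2\ge4\Phi/K\ge4G/K^2$, and $(ii)$ applies.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $H$ be odd, continuous, non-decreasing and unbounded. Let $F$ be even, with
$0\le F\le\kappa H^2$ and $F(x)/x$ non-decreasing on $(0,\infty)$. Then every
bounded centred $f$ satisfies $\int F(f)d\mu\le4\kappa\var_\mu(H(f))$.
\end{lemma}

\begin{proof}
Let $h=\mu(H(f))$. The case $h=0$ is clear, so by symmetry assume $h>0$. Choose
$z>0$ with $H(z)=2h$. On $\{f>z\}$ we have $F(f)\le4\kappa(H(f)-h)^2$. Since $f$
is centred,
\[
\int_{0\le f\le z}F(f)d\mu\le\frac{F(z)}z\int f_-d\mu
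\le\int_{f<0}\bigl(F(f)+F(z)\bigr)d\mu .
\]
Finally, on $\{f<0\}$,
$2F(f)+F(z)\le\kappa(2H(f)^2+4h^2)\le4\kappa(H(f)-h)^2$.
\end{proof}

\section{Decay to equilibrium for a single measure}

In Step 1 above, one set of small capacity could be copied as often as needed.
For a single measure this is impossible, and what matters is the total mass that
such sets can carry. For $\lambda>0$ and $j\ge0$, let $v_j(\lambda)$ be the
supremum of $\mu(A)$ over all sets $A$ for which some $x\ge x_4$ satisfies
\[
2^j\le G(x)<2^{j+1},\qquad\Phi(x)\mu(A)\le1,\qquad
\capa(A)\le\lambda\,\omega(x)\mu(A),
\]
with $\sup\emptyset=0$. Put $S(\lambda)=\sum_j2^jv_j(\lambda)$.

\begin{theorem}\label{th:series}
For every Young function $\Phi$, the conditions
\begin{equation}\label{eq:series}
H(x_1)>0,\qquad\lambda_2(\mu)>0,\qquad
S(\lambda)<\infty\ \text{ for some }\lambda>0
\end{equation}
imply $\lambda_\Phi(\mu)>0$. If $x\Phi'(x)\le K\Phi(x)$ for some $K$ and all
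$x\ge x_4$, they are also necessary.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} We first check that $H$ is unbounded. Otherwise, for large
$r$ the set $A_0=\{|y|>r\}$ satisfies $\capa(A_0)\sup H^2\le\lambda$. For each
large $x$, a subset of $A_0$ of measure $1/\Phi(x)$ then competes in the
definition of the corresponding $v_j(\lambda)$. So
$2^jv_j(\lambda)\ge\frac12$ infinitely often, contradicting \eqref{eq:series}.

Let $f$ be normalised with $H(f)\in\D$, and let $R$ satisfy $H(R)\ge4H(x_4)$. We
claim that
\begin{equation}\label{eq:tail}
\int_{|f|\ge R}G(f)d\mu\le\frac{32}\lambda\,\E(H(f))
+2\sum_{j:\,2^{j+1}>G(R)}2^jv_j(\lambda).
\end{equation}
For the integers $k$ with $2^{k-1}\ge H(x_4)$, put $B_k=\{|H(f)|\ge2^k\}$ and
$c_k=4^{k+1}\capa(B_k)/\lambda$. Since $\mu(|f|>x_4)\le\frac14$, truncation as
in \eqref{eq:mazya} gives $\sum c_k\le16\E(H(f))/\lambda$. Every level $x\ge R$
satisfies $2^k\le H(x)<2^{k+1}$ for one such $k$, and then
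\[
\mu(|f|\ge x)\le a(x):=\min\bigl(\mu(B_k),1/\Phi(x)\bigr).
\]
We distinguish two kinds of levels.

If $G(x)a(x)<c_k$, then $G(x)\le c_k(1/\mu(B_k)+\Phi(x))$. For a given $k$, the
points where $|f|$ takes such a value lie in $B_k$. They contribute at most
$2c_k$ to the integral.

If $G(x)a(x)\ge c_k$, a subset $A$ of $B_k$ of measure $a(x)$ satisfies
$\capa(A)\le\capa(B_k)\le\lambda\omega(x)\mu(A)$. Hence
$\mu(|f|\ge x)\le v_j(\lambda)$, where $2^j\le G(x)<2^{j+1}$. The sets
$\{|f|\ge x\}$ are nested, so for a given $j$ these levels contribute at most
$2^{j+1}v_j(\lambda)$. This proves \eqref{eq:tail}.

In particular $\int G(f)d\mu\le C(1+\E(H(f)))$, with $C$ independent of $f$. By
Proposition \ref{prop:tools}$(i)$, it remains to bound $\E(H(f))$ away from
zero. Suppose that $\E(H(f_n))\to0$ for some normalised $f_n$. Then
\eqref{eq:tail} gives
\[
\lim_{R\to\infty}\limsup_n\int_{|f_n|\ge R}\bigl(\Phi(f_n)+|f_n|\bigr)d\mu=0 .
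\]
By the Poincar\'e inequality and the bound $\mu(|f_n|>x_4)\le\frac14$, a
subsequence of $H(f_n)$ converges in probability to a constant $h$. We may
assume $h\ge0$. If $h=0$, take $x_*<x_1$ with $H(x_*)>0$. Then
$\mu(|f_n|\ge x_*)\to0$, so $\limsup\int\Phi(f_n)d\mu\le\Phi(x_*)<1$. If $h>0$,
take $z>0$ with $H(z)<h$. Then $\mu(f_n\le z)\to0$, so $\liminf\mu(f_n)\ge z$.
Both conclusions contradict the normalisation.

\medskip\noindent\emph{Necessity.} Let $\lambda_\Phi>0$. The first two
conditions follow from Proposition \ref{prop:tools}$(iv)$. Suppose that
$S(\lambda)=\infty$ for all $\lambda>0$, and fix a small $\lambda$. Whenever
$v_j(\lambda)>0$, choose a set $A_j$ and a level $z_j$ as in its definition,
with $\mu(A_j)\ge v_j(\lambda)/2$. The numbers $m_j=\Phi(z_j)\mu(A_j)\le1$ have
infinite sum. So there is a finite set $J$ with $4K\le\sum_Jm_j\le5K$.

Take competitors $u_j$ for $\capa(A_j)$ with
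$\E(u_j)\le2\lambda\omega(z_j)\mu(A_j)$, and put
$g=\max_{j\in J}H_\varepsilon(z_j)u_j$. For small $\varepsilon$,
\[
\E(g)\le\sum_JH_\varepsilon(z_j)^2\E(u_j)\le15K^2\lambda .
\]
As $\mu(u_j^2)\le2\var_\mu(u_j)$, we also have
$\mu(g^2)\le30K^2\lambda/\lambda_2$. Thus $\mu(3g\le H(x_4))\ge\frac12$ if
$\lambda$ is small enough.

Let $f=\psi(3g-c)$ be centred. If $c\ge2H_\varepsilon(x_4)$, then $f\le-x_4$ on
half of the space, and $f$ has mass at least $2$. Otherwise $f\ge z_j$ on $A_j$.
The $G(z_j)$ lie in distinct dyadic intervals, so in this case
\[
\Phi(f)\ge\frac1K\max_JG(z_j)\ind_{A_j}
\ge\frac1{4K}\sum_J\Phi(z_j)\ind_{A_j},
\]
and $f$ has mass at least $1$. Proposition \ref{prop:tools}$(iii)$ gives
$\lambda_\Phi\le135K^2\lambda$, which is false for small $\lambda$.
\end{proof}

We turn to Young functions of regular growth, which need not be doubling. Call
$\Phi$ \emph{regular} if it is admissible and \eqref{eq:omth} can be reversed,
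that is, $\omega\ge c\,\theta\circ\Phi$ on $[x_4,\infty)$ for some $c>0$.

\begin{proposition}\label{prop:regular}
$(i)$ Assume $H(x_1)>0$. Let $u$ be a plateau function of size $b\le\frac1{16}$,
and put $\omega_b=\inf\{\omega(z):\frac1{4b}\le\Phi(z)\le\frac{16}b\}$. Then
$\lambda_\Phi\,\omega_b\,b\le64\,\E(u)$.

\noindent$(ii)$ If $\Phi$ is regular, the conditions of Theorem \ref{th:main}
are equivalent to $\lambda_\Phi(\mu)>0$.
\end{proposition}

\begin{proof}
$(i)$ The mass of the centred function $f_\tau=\psi(\tau u-c)$ tends to infinity
with $\tau$, because $\{u=0\}$ and $\{u=1\}$ have positive measure. Choose
$\tau$ so that the mass is $1$. Let $-s=\psi(-c)<0$ and $z=\psi(\tau-c)>0$ be
the extreme values of $f_\tau$. Centring gives $(1-b)s\le bz$, hence $s\le2bz$
and $\Phi(s)\le2b\Phi(z)$. Consequently
\[
\tfrac b{16}\Phi(z)\le1\le3b\Phi(z).
\]
Since $s<z$ we have $c<\tau-c$, so $\tau\le2(\tau-c)\le2H_\varepsilon(z)$. On
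$\{u=1\}$ the integrand of \eqref{eq:test} is at least the left limit
$G(z-)\ge\omega_bH(z)^2$. Therefore
\[
\lambda_\Phi\,\tfrac b{16}\,\omega_bH(z)^2\le4H_\varepsilon(z)^2\E(u).
\]
Let $\varepsilon\to0$. The point $z$ stays in a compact interval on which
$H_\varepsilon/H\to1$ uniformly, and $(i)$ follows.

$(ii)$ Let $\lambda_\Phi(\mu)>0$ and let $u$ be a plateau function of size $b$.
If $b\le\frac1{16}$, use $(i)$ and
$\omega_b\ge c\,\theta(1/(4b))\ge\frac c4\theta(1/b)$. If $b>\frac1{16}$, use
$\theta(1/b)\le\theta(16)$ and
$\E(u)\ge\lambda_2\var_\mu(u)\ge\lambda_\Phi b/32$. In both cases
$b\,\theta(1/b)\le B'\E(u)$ with $B'$ independent of $u$. Lemma
\ref{lem:plateau}$(ii)$ gives $B(\mu)<\infty$. The converse is immediate.
\end{proof}

\begin{example}
Suppose that $H(x_1)>0$ and that $\omega$ is comparable at infinity to
$(\log\Phi)^\beta$, with $\beta\in[0,1]$. Then $T(r)$ is comparable to $r^\beta$
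on $(0,1]$, and $\Phi$ is regular. Hence, for any $\mu$, one has
$\lambda_\Phi(\mu)>0$ if and only if \eqref{OS} holds with
$\Psi(s)=|s|\log^\beta(1+|s|)$. For $\beta=1$ this is the logarithmic Sobolev
inequality \cite{BG}. Direct computation gives the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
$\Phi(x)$ for large $x$ & order of $\omega$ & equivalent inequality\\ \hline
$x\log^\gamma x$, $\gamma>0$ & $\log\Phi$ & logarithmic Sobolev\\
$x\exp(\log^{1-\beta}x)$, $0<\beta<1$ & $(\log\Phi)^\beta$
  & \eqref{OS} for $|s|\log^\beta(1+|s|)$\\
$x^p\log^\gamma x$, $p>1$, $\gamma\in\R$ & $1$ & Poincar\'e\\
$\exp(\log^{1/(1-\beta)}x)$, $0<\beta<1$ & $(\log\Phi)^\beta$
  & \eqref{OS} for $|s|\log^\beta(1+|s|)$\\
$\exp(x^\gamma)-1$, $\gamma>0$ & $\log\Phi$ & logarithmic Sobolev
\end{tabular}
\end{center}
For $x\log\log x$ and for $\exp(e^x)$, $\omega$ has order
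$\log\Phi\cdot\log\log\Phi$. No measure gives dimension free decay in these two
norms.
\end{example}

\subsection*{Failure of the perturbation property}

The Orlicz-Sobolev and Beckner-type inequalities survive bounded perturbations
of the potential. The next result therefore shows that no such inequality
characterises $\lambda_\Phi(\mu)>0$ for a general Young function.

\begin{theorem}\label{th:counter}
There are a Young function $\Phi$ and probability measures $\mu,\mu'$ on $\R$,
with smooth positive densities, such that $\log(d\mu'/d\mu)$ is bounded,
$\lambda_\Phi(\mu)>0$ and $\lambda_\Phi(\mu')=0$.
\end{theorem}

\begin{proof}
The derivative $\Phi'$ will jump at levels $\xi_j$. The measure $\mu$ will have
bottlenecks cutting off tails slightly too heavy to be raised to the level
$\xi_j$ by a function of mass $1$. The perturbation makes these tails lighter.

\medskip\noindent\emph{Construction.}
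Let $K_j=(j+1)!$, $q_0=1$ and $q_j=K_jq_{j-1}$. Given $0=\xi_0<\xi_1<\cdots$
with $\xi_j\ge4\xi_{j-1}$, define $\Phi'(x)=q_jx$ on $[\xi_j,\xi_{j+1})$. Then
$H$ is convex on $[0,\infty)$ and $H^2\le2\Phi$. For $j\ge1$ put
$a_j=1/\Phi(\xi_j/2)$. From
$\frac3{32}q_{j-1}\xi_j^2\le\Phi(\xi_j/2)\le\Phi(\xi_j)\le\frac12q_{j-1}\xi_j^2$
we get
\begin{equation}\label{eq:xi}
\Phi(\xi_j)<6/a_j,\qquad G(\xi_j)\ge K_j/a_j .
\end{equation}
On $(0,1)$ let
\[
\rho=\rho_0+\sum_{j\ge1}R_j\eta_j,\qquad
\rho_0(s)=\bigl[s(1-s)\log(s(1-s))\bigr]^{-2},\qquad
R_j=\frac1{K_{j-1}a_j},
\]
where $\eta_j$ is a smooth probability density supported in
$I_j=[2a_j,2a_j+a_j/K_j]$. We choose the $\xi_j$ inductively, so large that
$a_1\le\frac1{100}$, $a_{j+1}\le a_j/3$, and
\begin{equation}\label{eq:choice}
\frac1{\log^2(2a_j)}\le\frac1{K_j},\qquad
a_j^2\sup_{[a_j,1-a_j]}\Bigl(\rho_0+\sum_{i<j}R_i\eta_i\Bigr)\le\frac1{K_j}.
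\end{equation}
The map $s\mapsto\int_{1/2}^s\sqrt\rho$ is a diffeomorphism from $(0,1)$ onto
$\R$. Let $\mu$ be the image of Lebesgue measure. In the coordinate $s$, $\mu$
is Lebesgue measure and $\E(g)=\int g'^2\rho^{-1}ds$.

\medskip\noindent\emph{Two inequalities for $\mu$.}
Muckenhoupt's inequality \cite{Mu} states that, if $g(b)=0$,
\[
\int_0^bg^2\le4\sup_{s<b}\Bigl(s\int_s^b\rho\Bigr)\int_0^bg'^2\rho^{-1}.
\]
We have $\sum_{i:\,3a_i>s}s/a_i\le5$. Hence the supremum is finite for
$b=\frac12$, and by \eqref{eq:choice} it is $\lesssim1/K_j$ for $b=2a_j$. The
same bounds hold at the endpoint $1$. In particular $\lambda_2(\mu)>0$. We claim
also that, for $g\in\D$,
\begin{equation}\label{eq:FK}
g\ge0,\quad\mu(g>0)\le a_j\qquad\Longrightarrow\qquad
K_j\,\mu(g^2)\lesssim\E(g).
\end{equation}
Treating the components of $\{g>0\}$ separately, we may assume that this set is
an interval $J$. If $J$ lies in $(0,2a_j)$ or in $(1-2a_j,1)$, the preceding
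bound applies. Otherwise $J\subset[a_j,1-a_j]$ and $g$ vanishes at both ends of
$J$. A point of $J\setminus I_j$ can be joined to one of these ends without
meeting $I_j$. So the Cauchy-Schwarz inequality and \eqref{eq:choice} give
\[
g^2\le\Bigl(\frac1{K_ja_j}+R_j\ind_{I_j}\Bigr)\E(g)\qquad\text{on }J.
\]
Integrating over $J$ proves \eqref{eq:FK}.

\medskip\noindent\emph{Decay for $\mu$.}
On $[2\xi_j,\xi_{j+1})$, $j\ge0$, we have $H(x)\ge\sqrt{q_j}\,x/2$. Therefore
\[
G(x)\le4H(x)^2+4\sum_{j\ge1}q_j\xi_j^2\ind_{|x|\ge\xi_j}.
\]
Let $f$ be normalised with $H(f)\in\D$. Lemma \ref{lem:centre} with $F=H^2$
gives $\int H(f)^2d\mu\le4\E(H(f))/\lambda_2$. Let
\[
g_j=\min\bigl((|H(f)|-H(\xi_j/2))_+,\ H(\xi_j)-H(\xi_j/2)\bigr).
\]
Then $\mu(g_j>0)\le a_j$, and $g_j=\sqrt{q_{j-1}}\,\xi_j/2$ on
$\{|f|\ge\xi_j\}$. So \eqref{eq:FK} gives
$q_j\xi_j^2\mu(|f|\ge\xi_j)\lesssim\E(g_j)$. As $\sum_j\E(g_j)\le\E(H(f))$,
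Proposition \ref{prop:tools}$(i)$ yields $\lambda_\Phi(\mu)>0$.

\medskip\noindent\emph{No decay for $\mu'$.}
Let $\mu'$ be a probability measure whose density with respect to $\mu$ is
smooth and positive on $[0,1]$, and equals $\frac1{100}$ for $s\le\frac14$. The
function $u_j(s)=\int_s^1\eta_j$ is a plateau function for $\mu'$, of size
$b\in[\frac{2a_j}{100},\frac{3a_j}{100}]$. Its energy for $\mu'$ is at most
$1/(100R_j)\le K_{j-1}b$. If $z>0$ and $\frac1{4b}\le\Phi(z)\le\frac{16}b$, then
\eqref{eq:xi} gives $z>\xi_j$ and
\[
\omega(z)\ge\frac{G(\xi_j)}{2\Phi(z)}\ge\frac{K_j}{1600}.
\]
By Proposition \ref{prop:regular}$(i)$,
$\lambda_\Phi(\mu')\lesssim K_{j-1}/K_j\to0$.
\end{proof}

\begin{remark}
For this $\mu$, a subset $A$ of $(0,2a_j)$ of measure $1/\Phi(\xi_j)$ has
$\capa(A)\le6K_{j-1}\mu(A)$, while $\omega(\xi_j)\ge K_j$. Hence
$S(\lambda)=\infty$ for all $\lambda>0$. The doubling assumption therefore
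cannot be dropped from the necessity part of Theorem \ref{th:series}.
\end{remark}

\section{Appendix: Young functions and the derivative of the norm}

We prove the four parts of Proposition \ref{prop:tools}. If $f$ is bounded of
mass $1$ and $\varphi\in\partial\Phi(f)$ pointwise, integrating
$\Phi(k)\ge\Phi(f)+\varphi(k-f)$ and using homogeneity gives
\begin{equation}\label{eq:norming}
\int\varphi k\,d\mu\le\|k\|_\Phi\int\varphi f\,d\mu
\qquad(k\in\mathbb L_\Phi).
\end{equation}

\begin{proof}[Proof of $(i)$]
Let $f\ne0$ be bounded and centred. The function $N(t)=\|\PT tf\|_\Phi$ is
positive, since $\PT t$ is injective, and continuous by bounded convergence. Fix
$t>0$. Then $g=\PT tf/N(t)$ is normalised and lies in the domain of
$\mathbf L$. By the Cauchy-Schwarz inequality, as in the Stroock-Varopoulos
inequality,
\[
(\Phi'(a)-\Phi'(b))(a-b)\ge(H(a)-H(b))^2\qquad(a,b\in\R).
\]
Integrating against the symmetric measure $\PT s(y,dy')\mu(dy)$ gives
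\[
\int\Phi'(g)(g-\PT sg)\,d\mu\ge\int H(g)\bigl(H(g)-\PT sH(g)\bigr)d\mu .
\]
Divide by $s$ and let $s\to0$. We obtain $H(g)\in\D$ and
\[
-\int\Phi'(g)\mathbf Lg\,d\mu\ge\E(H(g))\ge\lambda\int G(g)d\mu .
\]
Now apply \eqref{eq:norming} to $g$, with $\varphi=\Phi'(g)$ and
$k=\PT{t-s}f=N(t)(g-s\mathbf Lg)+o(s)$, the error being in $\mathbb L_2$. This
gives $N(t-s)\ge N(t)(1+\lambda s)+o(s)$. So the continuous function
$e^{\lambda t}N(t)$ has non-positive left Dini derivatives on $(0,\infty)$, and
it is non-increasing. A general centred $f\in\mathbb L_\Phi$ is reached by
truncating, recentring and using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of $(ii)$]
We use Minty's parametrisation of the graph of $\partial\Phi$. The maps
$X=(\mathrm{Id}+\partial\Phi)^{-1}$ and $Y=\mathrm{Id}-X$ are odd,
non-decreasing and $1$-Lipschitz, and $Y(r)\in\partial\Phi(X(r))$. Since $X'=0$
almost everywhere on the preimage of a null set, for almost every $r$ either
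$X'(r)=0$ or $Y'(r)=\Phi''(X(r))X'(r)$. A change of variables therefore gives
$H(X(r))=\int_0^r\sqrt{X'Y'}$.

The map $\sigma(r)=H(X(r))+\varepsilon r$ is thus bi-Lipschitz. Put
$\psi=X\circ\sigma^{-1}$ and $\chi=Y\circ\sigma^{-1}$. Then $\psi'\chi'\le1$
almost everywhere. For $x>0$, the largest $r$ with $X(r)=x$ is $r=x+\Phi'(x)$,
and at this point $Y(r)=\Phi'(x)$ and $\sigma(r)=H_\varepsilon(x)$.

If $f=\psi(g)$ is normalised, then \eqref{eq:norming} and \eqref{eq:decay} give
$\int\chi(g)\PT tf\,d\mu\le e^{-\lambda_\Phi t}\int\chi(g)f\,d\mu$. Both $f$ and
$\chi(g)$ lie in $\D$, so we may differentiate at $t=0$:
\[
\lambda_\Phi\int\psi(g)\chi(g)\,d\mu
\le\int\psi'(g)\chi'(g)|\nabla g|^2d\mu\le\E(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(iii)$]
The intermediate value theorem gives a suitable $c$ with
$|c|\le\tau\|g\|_\infty$. Two centred functions of this form are ordered, hence
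equal almost everywhere. If $\tau_n\to\tau$, any subsequence along which the
constants $c_n$ converge has $f_{\tau_n}\to f_\tau$ uniformly, by uniqueness. So
the mass is continuous, and clearly $f_0=0$. If $f_\tau$ has mass at least $1$,
then $f_{\tau'}$ is normalised for some $\tau'\le\tau$. We conclude by
\eqref{eq:test}, since $\psi\chi\ge\Phi\circ\psi$.
\end{proof}

\begin{proof}[Proof of $(iv)$]
By Jensen's inequality $\|\cdot\|_1\le x_1\|\cdot\|_\Phi$. Hence
$\int f\PT tf\,d\mu=O(e^{-\lambda_\Phi t})$ for every bounded centred $f$. The
spectral measure of $f$ for $-\mathbf L$ is therefore carried by
$[\lambda_\Phi,\infty)$, and $\lambda_2\ge\lambda_\Phi$ by density (compare
\cite{CGR}).

Assume $H(x_1)=0$, and let $x=x_1+\delta$ with $\delta>0$ small. By convexity
and the right continuity of $\Phi'$,
\[
\Phi(x)\ge1+\delta/x_1,\qquad
H(x)^2\le\delta\bigl(\Phi'(x)-\Phi'(x_1)\bigr)=o(\delta).
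\]
Let $r_0>0$ be the median of $|y|$ under $\mu$. The law of $|y|$ has a bounded
density near $r_0$. For $\kappa\in(0,1)$ and $|r-r_0|\le\kappa\delta$ put
$g=H_\varepsilon(x)\,\cl\bigl((|y|-r)/(\kappa\delta)\bigr)$. The mean of
$\psi(g)$ is non-negative for $r=r_0-\kappa\delta$ and non-positive for
$r=r_0+\kappa\delta$, so it vanishes for some $r$.

With $C$ depending only on $\mu$, the mass of $\psi(g)$ is at least
$(1+\delta/x_1)(1-C\kappa\delta)$. This is at least $1$ for all small $\delta$,
once $\kappa$ is fixed small enough. By $(iii)$,
$\lambda_\Phi\le\E(g)\le CH_\varepsilon(x)^2/(\kappa\delta)$. Let
$\varepsilon\to0$ and then $\delta\to0$.
\end{proof}

\end{document}
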